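\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\bA{\mathbb A}\newcommand\bC{\mathbb C}\newcommand\bG{\mathbb G}
\newcommand\bP{\mathbb P}\newcommand\bQ{\mathbb Q}\newcommand\bZ{\mathbb Z}
\newcommand\cE{\mathcal E}\newcommand\cJ{\mathcal J}\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}\newcommand\cX{\mathcal X}\newcommand\cD{\mathcal D}
\newcommand\ini{\operatorname{in}}\newcommand\dv{\operatorname{div}}
\newcommand\eps{\varepsilon}

\title[Complete families of Calabi-Yau $n$-folds]{Complete families of Calabi-Yau $n$-folds\\ for all Brieskorn-Pham exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

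\begin{document}
\begin{abstract}
Alexeev attached to the Sylvester sequence a tower of weighted projective spaces carrying complete families of log canonical Calabi-Yau varieties. We prove that there is such a family for every tuple of exponents with $\sum 1/s_k<1$, and we find its non-canonical fibers. When the general fiber is canonical, the base is a Baily-Borel compactification. For pairwise coprime exponents and $n\ge3$ it is a connected component of the KSBA moduli stack. We also prove the generic Torelli theorem for Alexeev's families.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $s=(s_0,\dots,s_n)$ be integers with $2\le s_0\le\dots\le s_n$ and
\[
\kappa:=1-\sum_{k=0}^n\frac1{s_k}>0 .
\]
The Brieskorn-Pham singularity $f_0=x_0^{s_0}+\dots+x_n^{s_n}$ is then not log canonical. For the Sylvester numbers $2,3,7,43,\dots$, Alexeev \cite{Ale} proved that all of its nontrivial deformations by terms of lower weighted degree are log canonical. He deduced that their projective closures are Calabi-Yau varieties filling out a connected component of the moduli stack of KSBA-stable pairs, and that this component is a weighted projective stack. We extend this from one tuple in each dimension to all tuples $s$.

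For an integer $m\ge1$ put
\[
\ell(m)=\big(\lfloor m/s_k\rfloor\big)_{k=0}^n,\qquad I(m)=\big(m\bmod s_k\big)_{k=0}^n .
\]
Writing $|\cdot|$ for the sum of the entries, we have $|\ell(m)|\le m-1$. Define the nonempty finite sets
\[
\cM^+=\{m\ge1 : |\ell(m)|=m-1\},\qquad \cM=\{m\in\cM^+: m+1\notin\cM^+\},
\]
and for $t\in W:=\bA^{\cM}$ the polynomial
\begin{equation}\label{eq:F}
F_t=\sum_{k=0}^n x_k^{s_k}+\sum_{m\in\cM}t_m\,x^{I(m)}z^m .
\end{equation}
It is semi-invariant under the one-dimensional diagonal group
\[
T=\{(\lambda_0,\dots,\lambda_n,\lambda_z):\ \lambda_k^{s_k}=\lambda_0\cdots\lambda_n\lambda_z\ \text{ for all }k\},
\]
so it defines a hypersurface $X_t$ in $\bP=(\bA^{n+2}\setminus0)/T$. Let $D_t=(z=0)\subset X_t$. Rescaling $z$ replaces $t$ by $\lambda\cdot t=(\lambda^mt_m)$, and we set
\[
\cE_s=[(W\setminus0)/\bG_m],
\]
a weighted projective stack with coarse space $E_s=\bP(m:m\in\cM)$.

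If the $s_k$ are pairwise coprime, put $d=\prod s_k$ and $q=\kappa d$. Then $X_t$ is a hypersurface of degree $d$ in $\bP=\bP(d/s_0,\dots,d/s_n,q)$. The Sylvester tuples have $q=1$ and give Alexeev's families. If instead $1/\kappa$ is an integer, then \eqref{eq:F} is the Greene-Plesser mirror family \cite{GP} of the Fermat hypersurface with exponents $s_0,\dots,s_n,1/\kappa$.

We work over $\bC$, and in all the theorems $n\ge2$.

\begin{maintheorem}\label{thm:lc}
For every $s$, the pairs $(X_t,D_t)$ form a flat family $\pi\colon(\cX,\cD)\to\cE_s$ with $\omega_{\cX/\cE_s}=\pi^*\cO(1)$. Every fiber $X$ is a normal projective Gorenstein $n$-fold with trivial dualizing sheaf, $D$ is $\bQ$-Cartier and ample, and $(X,D)$ is log canonical.
\end{maintheorem}

The tower structure persists as well. Let $s'=(s_0,\dots,s_{n-1})$.

\begin{maintheorem}\label{thm:boundary}
There is a natural injective morphism $\iota\colon\cE_{s'}\to\cE_s$. A fiber of $\pi$ has canonical singularities if and only if it does not lie over the image of $\iota$.
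\end{maintheorem}

The next result gives infinitely many weighted projective components of the KSBA moduli stack in each dimension $n\ge3$. Its second part determines exactly when Alexeev's construction, taken literally, gives a component.

\begin{maintheorem}\label{thm:ksba}
\begin{enumerate}
\item Suppose that the $s_k$ are pairwise coprime, and that $n\ge3$ or $q=1$. Then $\cE_s$ is a connected component of the moduli stack of KSBA-stable pairs.
\item Suppose that $\kappa=1/d$ with $d=\operatorname{lcm}(s_k)$. Consider all polynomials $f_0+\sum t_Ix^I\ne f_0$ with $0\le I_k\le s_k-2$ and $\sum I_k/s_k<1$. The pairs that they define in $\bP(d/s_0,\dots,d/s_n,1)$ make up a connected component of that stack if and only if
\begin{equation}\label{eq:egypt}
\frac1{s_0}+\dots+\frac1{s_n}+\frac1{s_0\cdots s_n}=1 .
\end{equation}
\end{enumerate}
\end{maintheorem}

Equation \eqref{eq:egypt} has solutions other than the Sylvester ones, the first being $(2,3,7,47,395)$ and $(2,3,11,23,31)$; see \cite{BH}.

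In \cite{Ale} the spaces are compared with Baily-Borel compactifications by analogy. With the general definition of Bakker-Filipazzi-Mauri-Tsimerman \cite{BFMT}, the analogy becomes an equality.

\begin{maintheorem}\label{thm:bb}
Suppose that the general fiber of $\pi$ is canonical. Then the ring of moderate growth sections of powers of the Hodge bundle is the polynomial ring $\bC[t_m:m\in\cM]$. Hence $E_s$ is the Baily-Borel compactification with respect to the Hodge bundle.
\end{maintheorem}

Alexeev proved a local Torelli theorem for his families and asked whether the global one holds \cite[\S8.3]{Ale}. We do not settle this question, but we prove that the period map has degree one. When $X_t\setminus D_t$ is smooth, let $H_t=H^n_c(X_t\setminus D_t,\bZ)$, with its intersection form and Hodge structure.

\begin{maintheorem}\label{thm:torelli}
Suppose that $n\ge3$ and \eqref{eq:egypt} holds. There is a dense Zariski open set $E^\circ\subset E_s$ with the following property. If $[t]\in E^\circ$, if $X_{t'}\setminus D_{t'}$ is smooth, and if $H_t\simeq H_{t'}$ as polarized integral Hodge structures, then $[t]=[t']$.
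\end{maintheorem}

The families \eqref{eq:F} themselves are not new. They are among the equivariant unfoldings that Lekili and Ueda \cite{LU} relate to moduli of $A_\infty$-structures. The point here is that \emph{every} member is log canonical. For $n=2$, results of this kind are known in particular cases through periods of K3 surfaces \cite{Bri,Loo,CD,HU}. For generic Torelli theorems for one-parameter mirror families, see \cite{Usu,HK}.

The proof in \cite{Ale} fibers $X_t$ over the $x_n$-line and uses the Sylvester recursion to induct on $n$. That induction is not available for general $s$. Instead we take a valuation that violates canonicity and degenerate $F_t$ to $f_0$. The restriction theorem for multiplier ideals then shows that, apart from three explicit exceptions, the valuation is monomial on all semi-invariant polynomials of degree less than that of $f_0$. The combinatorics behind this extends the convexity lemma of \cite[\S4.2]{Ale}.

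Sections~\ref{sec:prelim} and~\ref{sec:family} set up the family. Section~\ref{sec:val} contains the study of valuations, and Section~\ref{sec:proof} deduces Theorems~\ref{thm:lc} and~\ref{thm:boundary}. Theorem~\ref{thm:ksba} is proved in Section~\ref{sec:moduli}, and Theorems~\ref{thm:bb} and~\ref{thm:torelli} in Section~\ref{sec:hodge}.

\subsection*{Table of notations}
\begin{center}
\begin{tabular}{ll}
$e_0,\dots,e_n$ & standard basis of $\bZ^{n+1}$\\
$\Sigma$ & the simplex $\{p\in\bQ_{\ge0}^{n+1}:|p|=1\}$\\
$\deg K$ & $\deg x^K=\sum K_k/s_k$\\
$u_k$ & $x_k^{s_k}/(x_0\cdots x_n)$, of degree $\kappa$\\
$G$ & the finite group $\{\lambda\in T:\lambda_z=1\}$\\
$f_t,\ Y_t$ & $F_t|_{z=1}$ and the hypersurface $(f_t=0)\subset\bA^{n+1}$\\
$C_t$ & the cone $(F_t=0)\subset\bA^{n+2}$
\end{tabular}
\end{center}

\section{Preliminaries}\label{sec:prelim}

\subsection{Eigenpolynomials}
An \emph{eigenpolynomial} is a nonzero $G$-semi-invariant element of $\bC[x_0,\dots,x_n]$. The group $G$ is the common kernel of the characters $u_k$. So $x^J$ and $x^L$ have the same character if and only if $x^J=x^Lu^{-l}$ for some $l\in\bZ^{n+1}$. With $m=|l|$, this means
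\begin{equation}\label{eq:step}
s_kl_k=m+L_k-J_k,\qquad\text{and then}\qquad \deg J=\deg L-m\kappa .
\end{equation}

\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item If $J\ne L$ and $\deg J\le\deg L<1$ in \eqref{eq:step}, then all $l_k\ge0$ and $m\ge1$.
\item The monomials of degree $<1$ with the character of $f_0$ are the monomials $x^{I(m)}=x_0\cdots x_n\,u^{-\ell(m)}$ for $m\in\cM^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a monomial of degree $<1$ the exponent of $x_k$ is less than $s_k$. In (1) we have $m\ge0$, so $s_kl_k>-s_k$, and $l\neq0$. In (2), write $x^I=x_0\cdots x_nu^{-\ell}$ and $m=|\ell|+1$. Then $I_k=m-s_k\ell_k$ and $\deg I=1-m\kappa$. So $\deg I<1$ means $m\ge1$, and in that case $0\le I_k<s_k$ forces $\ell=\ell(m)$.
\end{proof}

\subsection{Singularities and multiplier ideals}\label{sec:sing}
For a divisorial valuation $v$ over $\bA^{n+1}$, let $A(v)$ be its log discrepancy. Let $Y=(f=0)$ have isolated singularities, with $n\ge2$. By inversion of adjunction \cite[5.50]{KM}, \cite{Kaw}, $Y$ is log canonical (resp.\ canonical) if and only if $A(v)\ge v(f)$ (resp.\ $A(v)>v(f)$) for all $v$ centered at singular points of $Y$.

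The multiplier ideal $\cJ(B)$ of an effective $\bQ$-divisor $B$ on a smooth variety consists of the functions $y$ with $v(y)+A(v)>v(B)$ for all $v$. It can also be tested by local integrability. We use the following result.

\begin{theorem}[Restriction theorem, {\cite[9.5.1]{Laz}}]\label{thm:restr}
If $H$ is a smooth hypersurface not contained in the support of $B$, then $\cJ(H,B|_H)\subset\cJ(B)\cdot\cO_H$.
\end{theorem}

\section{The family and its basic properties}\label{sec:family}

\subsection{Normal form}
Let $V\supset W$ be the affine space of polynomials
\begin{equation}\label{eq:V}
f=f_0+\sum_{m\in\cM^+}t_mx^{I(m)} .
\end{equation}
Let $U$ be the group of substitutions $x_k\mapsto x_k+h_k$, where $h_k$ has the character of $x_k$ and smaller degree. Such substitutions are triangular, hence invertible. They preserve degrees and characters, so $U$ acts on $V$ by Lemma~\ref{lem:chain}(2).

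\begin{lemma}\label{lem:normal}
The action map $U\times W\to V$ is an isomorphism.
\end{lemma}
\begin{proof}
An integer $m\in\cM^+$ lies outside $\cM$ exactly when some $s_k$ divides $m+1$, and this $k$ is unique because $|\ell(m+1)|\le m$. Equivalently, $x^{I(m)}=x_k^{s_k-1}h$ for a monomial $h$ allowed in $h_k$. Give the coefficient of this $h$ the weight $m$. The action map is then a graded map of affine spaces with positive weights, and its differential at $(1,f_0)$ is bijective. Such a map is an isomorphism.
\end{proof}

\subsection{First properties of the fibers}

\begin{proposition}\label{prop:basic}
Let $n\ge2$. Then $Y_t$ has isolated singularities, $X_t$ is normal and Gorenstein, and $\omega_{X_t}$ is generated by $\Omega_t=\operatorname{Res}(dx_0\wedge\dots\wedge dx_n/f_t)$. The pair $(X_t,D_t)$ is log canonical, resp.\ $X_t$ is canonical, if and only if $Y_t$ is.
\end{proposition}
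\begin{proof}
The partial derivatives of $f_t$ have top-degree terms $s_kx_k^{s_k-1}$, so they have finitely many common zeros. Along $z=0$, the variety $C_t\setminus0$ and its divisor $(z=0)$ are smooth. So $C_t$ is normal.

The group $T$ acts with finite stabilizers on $C_t\setminus 0$, and freely where at most one coordinate vanishes. The remaining locus has codimension two, because for $n\ge2$ some $x_k^{s_k}$ survives when two coordinates are set to zero. Therefore $X_t$ is covered by quotients of the slices $(x_k=1)$ and $(z=1)$ of $C_t$ by finite groups acting freely in codimension one. In particular $X_t$ is normal and Cohen-Macaulay, and $X_t\setminus D_t=Y_t/G$.

The form $\operatorname{Res}(dx\wedge dz/F_t)$ is $T$-invariant. Its contraction with the Euler field is a multiple of $\Omega_t$ and generates $\omega_{X_t}$. The last assertion follows from \cite[5.20]{KM}, since klt Gorenstein singularities are canonical.
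\end{proof}

The divisor $D_t$ is $\bQ$-Cartier and ample. It is the hyperplane $\sum x_k^{s_k}=0$ in the projective space with coordinates $x_k^{s_k}$.

The ring $\bC[t,x,z]/(F)$ is free over $\bC[t]$, and taking semi-invariants is exact. So the family and all the sheaves $\cO(j\cD)$ are flat over $W$ and commute with base change. Under the isomorphism $X_{\lambda\cdot t}\simeq X_t$ given by rescaling $z$, one has
\begin{equation}\label{eq:weight}
\Omega_{\lambda\cdot t}=\lambda^{-1}\Omega_t .
\end{equation}
Thus the family descends to $\cE_s$, and $\omega_{\cX/\cE_s}=\pi^*\cO(1)$. This proves everything in Theorem~\ref{thm:lc} except log canonicity.

\subsection{The map $\cE_{s'}\to\cE_s$}\label{sec:iota}
We mark by a prime the objects attached to $s'$. Since $|\ell(m)|\le m-1$, we have $\cM'^+=\{m\in\cM^+:m<s_n\}$. In homogeneous coordinates, the rule
\[
F'\longmapsto F'(x_0,\dots,x_{n-1},x_nz)+x_n^{s_n}
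\]
identifies $V'$ with the subspace of $V$ where $t_m=0$ for all $m\ge s_n$. The same substitution embeds $U'$ in $U$, so $U\cdot V'=U\cdot W'$. Define $\iota\colon W'\to W$ as the inclusion into $V$ followed by passage to the normal form. It is $\bG_m$-equivariant, and
\begin{equation}\label{eq:image}
\iota(W')=W\cap U\cdot V' .
\end{equation}

We check that $\iota$ is injective. If $s_n-1\notin\cM'$, it is a linear inclusion. Otherwise, for degree reasons, the corresponding term is $c\,x_n^{s_n-1}$. The normal form is then reached by the translation $x_n\mapsto x_n-c/s_n$. After it, the coefficients of $x_n^{s_n-2}$ and $x_n^{s_n-3}$ are fixed nonzero multiples of $c^2$ and $c^3$. They determine $c$, and hence the original polynomial. So $\iota$ induces an injective morphism $\cE_{s'}\to\cE_s$.

\begin{example}
Here are some of the sets of weights.
\begin{center}
\begin{tabular}{lll}
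$s$ & $\cM$ & \\ \hline
$(2,3,7)$ & $4,10,12,16,18,22,24,28,30,36,42$ & Brieskorn's family\\
$(2,3,10)$ & $4,6,10,12$ & cf.\ \cite{CD}\\
$(2,3,11)$ & $4,6,12$ & $X_{66}\subset\bP(33,22,6,5)$\\
$(5,5,5,5)$ & $1,5$ & the mirror quintic\\
$(2,3,7,83)$ & those of $(2,3,7)$, and $84$ &
\end{tabular}
\end{center}
The last row is the threefold $X_{3486}\subset\bP(1743,1162,498,42,41)$, one of the examples of Esser-Totaro-Wang \cite{ETW}. By Theorem~\ref{thm:ksba} its KSBA component is an $11$-dimensional weighted projective stack.
\end{example}

\section{Valuations and relations}\label{sec:val}

Throughout this section we fix $f\in V$ and a divisorial valuation $v$ over $\bA^{n+1}$ with
\[
\eps:=v(f)-A(v)\ge0 .
\]

\subsection{Adapted coordinates}
A \emph{lift} of a monomial $x^K$ is an eigenpolynomial $x^K+(\text{terms of smaller degree})$. A valuation takes finitely many values on a finite-dimensional space, so we may define
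\[
\eta(K)=\max\{v(y):y\text{ a lift of }x^K\}-v(x^K)\ \ge0 .
\]
Replace each $x_k$ by a lift with the largest value. This changes $f$ by an element of $U$ and achieves $\eta(e_k)=0$ for all $k$. We call such coordinates \emph{adapted}, and we use them from now on. Put
\[
w_k=v(x_k),\qquad \theta_k=v(u_k)=s_kw_k-|w|,\qquad \theta(p)=\sum p_k\theta_k .
\]
For a Laurent polynomial $y$, let $w(y)$ be the least value of $v$ on its terms, and let $\ini(y)$ be the sum of the terms where it is attained. A \emph{relation} is an eigenpolynomial $y$ with $v(y)>w(y)$.

If $y$ is a relation, so is $\ini(y)$. If $\eta(K)>0$, then some lift of $x^K$ is a relation.

\subsection{The main inequality}

\begin{lemma}\label{lem:main}
Let $K,L\in\bZ^{n+1}_{\ge0}$, $b\in\bQ_{\ge0}$ and $p\in\Sigma$ satisfy $s_kp_k+bL_k\le K_k+1$ for all $k$. Then
\[
\theta(p)+\eta(K)\ \ge\ \eps+b\,\eta(L).
\]
\end{lemma}
\begin{proof}
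Let $y_L$ be a lift of $x^L$ with the largest value. Put $c_k=K_k+1-s_kp_k$ and consider the effective divisors
\[
B=\dv f+b\dv y_L+\sum(c_k-bL_k)\dv x_k,\qquad B_0=\dv f_0+\sum c_k\dv x_k .
\]
Fix a rational number $0<\beta<1$.

First, $x^K\in\cJ(\beta B_0)$. Indeed, after the substitution $\xi_k=x_k^{s_k}$ this says that
\[
\Big|\sum\xi_k\Big|^{-2\beta}\prod|\xi_k|^{2r_k-2},\qquad r_k=\beta p_k+(1-\beta)\frac{K_k+1}{s_k},
\]
is locally integrable. The $n+2$ hyperplanes involved are resolved by blowing up the origin. So the conditions are $\beta<1$, $r_k>0$ and $\sum r_k>\beta$, and they all hold.

Next, homogenize $f$ and $y_L$ with a new $G$-invariant variable $\xi$ of degree $1/\operatorname{lcm}(s_k)$. This gives a $(\bG_m\times G)$-invariant divisor $\widetilde B$ on $\bA^{n+2}$. It restricts to $B_0$ on $\xi=0$, and it is the product $B\times\bG_m$ over $\xi\ne0$. By Theorem~\ref{thm:restr}, some element of $\cJ(\beta\widetilde B)$ restricts to $x^K$ on $\xi=0$. The ideal is invariant, so we may take this element homogeneous and $G$-semi-invariant. Setting $\xi=1$ gives a lift $y$ of $x^K$ in $\cJ(\beta B)$. Hence
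\[
\eta(K)+\sum K_kw_k+A(v)\ \ge\ v(y)+A(v)\ >\ \beta\Big(v(f)+b\,\eta(L)+\sum c_kw_k\Big).
\]
Let $\beta\to1$ and note that $\sum(K_k-c_k)w_k=\sum s_kp_kw_k-|w|=\theta(p)$.
\end{proof}

\subsection{Relations of small degree}

\begin{proposition}\label{prop:cases}
At least one of the following holds.
\begin{enumerate}
\item There is no relation of degree $<1$, and $\theta_k\ge\eps$ for all $k$.
\item For some $i$ with $s_i\ge3$, one has $\theta_i=0$ and $\theta_k>0$ for $k\ne i$.
\item $\eps=0$, and for some $i\ne j$ with $s_i=s_j=3$, one has $\theta_i=\theta_j=0$ and $\theta_k>0$ for $k\ne i,j$.
\item $\eps=0$, $(s_0,s_1)=(2,4)$, $\theta_0=-\theta_1>0$, and $\theta_k\ge0$ for $k\ge2$.
\end{enumerate}
\end{proposition}
\begin{proof}
If there is no relation of degree $<1$, apply Lemma~\ref{lem:main} with $K=(s_k-1)e_k$, $b=0$ and $p=e_k$. This gives (1).

Otherwise, call a relation $y$ \emph{minimal} if it has the least possible degree and $y=\ini(y)$. Take such a $y$. By Lemma~\ref{lem:chain} its monomials have distinct degrees. Let $x^L$ be the highest one and $x^J=x^Lu^{-l}$ the lowest one, and put $m=|l|$ and $p=l/m$. Then
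\begin{equation}\label{eq:p}
p\in\Sigma,\qquad\theta(p)=0,\qquad s_kp_k=1+\frac{L_k-J_k}m .
\end{equation}
We have $\eta(L)>0$, so $|L|\ge2$ because the coordinates are adapted. Also $\eta(K)=0$ whenever $\deg K<\deg L$.

Call $(K,p')$ a \emph{test} if $\eta(K)=0$, $p'\in\Sigma$ and $s_kp'_k\le K_k+1$ for all $k$. Call it \emph{strict} if these inequalities are strict for all $k$ with $L_k>0$. By Lemma~\ref{lem:main}, a test gives $\theta(p')\ge\eps$. A strict test gives $\theta(p')>\eps\ge0$, since then we may take $b>0$. Below, $\tau$ is a small positive rational number.

\smallskip\emph{Step 1. If $m\ge2$, then $L_k\le s_kp_k$ for all $k$.}
If this failed for some $k$, then $(L-e_k,p)$ would be a strict test by \eqref{eq:p}. This contradicts $\theta(p)=0$.

\smallskip\emph{Step 2. One has $m\le2$.}
Suppose $m\ge3$. Step 1 gives $L_k\le1+L_k/3$, so all $L_k\le1$. Choose $i\neq j$ with $L_i=L_j=1$ and $s_i\le s_j$. By Step 1, $l_i,l_j\ge1$. So $p_i,p_j\ge1/m$, and $s_j\le s_jl_j\le m+1$. Consider the pairs
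\[
\Big(L-e_i,\ p+\frac{e_j-e_i}{ms_i}\Big),\qquad\Big(L-e_j,\ p+\Big(\frac1{ms_j}+\tau\Big)(e_i-e_j)\Big).
\]
The first is a test, because $1+\frac1m+\frac{s_j}{ms_i}\le1+\frac{m+3}{2m}\le2$. The second is a strict test, because $1+\frac1m+\frac{s_i}{ms_j}<2$. They give $\theta_j\ge\theta_i$ and $\theta_i>\theta_j$, a contradiction.

\smallskip\emph{Step 3. If $m=2$, then {\rm(3)} or {\rm(4)} holds.}
By \eqref{eq:step}, $l\ne2e_k$. So $l=e_i+e_j$ with $i\neq j$, and $\theta_i+\theta_j=0$. Step 1 gives $L_k=0$ for $k\ne i,j$. For $k=i,j$, Step 1 and \eqref{eq:step} give $s_k-2\le L_k\le s_k/2$, that is,
\[
(s_k,L_k)\in\{(2,0),\ (2,1),\ (3,1),\ (4,2)\}.
\]
Since $|L|\ge2$ and $\deg L<1$, there are three possibilities.

(a) $\deg L=5/6$. Then $\big((s_i-1)e_i,\,(1-\tau)e_i+\tau e_j\big)$ is a strict test, and so is the pair with $i$ and $j$ exchanged. Their sum gives $\theta_i+\theta_j>0$, a contradiction.

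(b) $s_i=s_j=3$ and $L=e_i+e_j$. The test $(e_i,\frac23e_i+\frac13e_j)$ gives $\theta_i\ge3\eps$, and likewise $\theta_j\ge3\eps$. So $\eps=\theta_i=\theta_j=0$. For $k\ne i,j$, the strict test $\big(e_i,(\frac23-\tau)e_i+(\frac13-\tau)e_j+2\tau e_k\big)$ gives $\theta_k>0$. This is (3).

(c) $\{s_i,s_j\}=\{2,4\}$ and $\deg L=1/2$. As $\kappa>0$, we must have $(s_0,s_1)=(2,4)$ and $L=2e_1$. The test $(e_1,p)$ gives $\eps=0$, and the strict test $(e_0,e_0)$ gives $\theta_0>0$. Lemma~\ref{lem:main} with $K=L$, $b=0$ and the point $\frac14e_0+\frac34e_1$ gives $2\eta(L)\ge\theta_0$. For $k\ge2$, the same lemma with $K=e_1$, $b=2\tau$ and the point $p+\tau(e_k-e_1)$ gives $\theta_k+\theta_0\ge2\eta(L)$. So $\theta_k\ge0$. This is (4).

\smallskip\emph{Step 4. If every minimal relation has $m=1$, then {\rm(2)} holds.}
Now $l=e_i$ and $\theta_i=0$, and $y$ is a binomial. By minimality it has no monomial factor. So $L=(s_i-1)e_i$, and $s_i\ge3$. For $k\ne i$ put
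\[
K=(s_i-2)e_i+\lfloor s_k/s_i\rfloor e_k,\qquad p'=\Big(1-\frac1{s_i}-\tau\Big)e_i+\Big(\frac1{s_i}+\tau\Big)e_k .
\]
Then $\deg K\le\deg L$. If $\eta(K)>0$, equality holds and $x^K$ is the highest monomial of a minimal relation. It would then be a power of one variable, which it is not when $\deg K=\deg L$. So $(K,p')$ is a strict test, and $\theta_k>0$.
\end{proof}

\section{Proof of (log) canonicity}\label{sec:proof}

Keep the notation of Section~\ref{sec:val}, and write
\[
\Phi=\frac f{x_0\cdots x_n}=\sum_ku_k+\sum_{m\in\cM^+}t_mu^{-\ell(m)} .
\]

\begin{lemma}\label{lem:smooth}
If $\ini(f)$ has no singular zero in the torus $(\bC^*)^{n+1}$, then $\eps\le w(\Phi)$. In particular, this holds if $\ini(f)$ has at most two terms.
\end{lemma}
\begin{proof}
The valuation $v$ has a center on the smooth toric variety $\operatorname{Spec}\bC[x^a:\sum a_kw_k\ge0]$. If $w\ne0$, the center lies on the boundary divisor. Divide $f$ by one of the monomials of $\ini(f)$. The result is a regular function, and near the center its divisor has simple normal crossings together with the boundary. The log discrepancy of $v$ with respect to the toric boundary is $A(v)-|w|$. Therefore $v(f)-w(f)\le A(v)-|w|$.
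\end{proof}

\begin{theorem}\label{thm:affine}
Let $n\ge2$, let $v$ be centered at a singular point of $(f=0)$, and let $\eps\ge0$. Then, in adapted coordinates, $t_m=0$ for all $m\ge s_n$. If $\eps>0$, then $f=f_0$ in these coordinates.
\end{theorem}
\begin{proof}
Assume $f\ne f_0$, and let $m^*$ be the largest $m$ with $t_m\ne0$. We must show that $\eps=0$ and $m^*<s_n$. We go through the cases of Proposition~\ref{prop:cases}.

(1) We have $v(f)=A(v)+\eps\ge|w|+\eps$ and $v(x_k^{s_k})\ge|w|+\eps$. So $v(f-f_0)\ge|w|+\eps$. Since $f-f_0$ is not a relation, the same bound holds for each of its terms. Thus $-\theta(\ell(m^*))\ge\eps$. As all $\theta_k\ge0$, we get $\eps=0$ and $\theta(\ell(m^*))=0$.

If $m^*\ge s_n$, all entries of $\ell(m^*)$ are positive, so $\theta=0$. Then $\kappa|w|=\sum\theta_k/s_k=0$, so $w=0$. But $\partial f/\partial x_0$ vanishes at the center of $v$, so it is a relation of degree $<1$. This is a contradiction.

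(2) Here $w(\Phi)\le\theta_i=0$. Suppose $w(\Phi)<0$, and let $m<m'$ both contribute to $\ini(\Phi)$. Then $\ell(m')-\ell(m)=(m'-m)e_i$. By \eqref{eq:step}, $s_i(m'-m)\le m'-m+s_i-1$, so $m'=m+1$. Thus $\ini(\Phi)$ has at most two terms, and Lemma~\ref{lem:smooth} contradicts $\eps\ge0$.

So $w(\Phi)=0$, and $\ell(m^*)=(m^*-1)e_i$. As $s_i\ge3$, this forces $m^*=1$. Now $\ini(\Phi)=u_i+t_1$, and Lemma~\ref{lem:smooth} gives $\eps=0$.

(3) Suppose $w(\Phi)<0$, and let $m<m'$ both contribute to $\ini(\Phi)$. Then $\ell(m')-\ell(m)=a(e_i+e_j)$ and $m'-m=2a$. By \eqref{eq:step}, $a\le I(m)_i$. Since $I(m)_i=I(m)_j$ and $\deg I(m)<1$, we get $a=1$. Again $\ini(\Phi)$ has at most two terms, which is impossible. So $w(\Phi)=0$. Then $\lfloor m^*/s_k\rfloor=0$ for $k\ne i,j$, and $m^*<s_n$.

(4) Suppose $m^*\ge s_n$; note that $s_n\ge5$. The function
\[
\theta(\ell(m))=\Big\lfloor\frac{m+2}4\Big\rfloor\theta_0+\sum_{k\ge2}\Big\lfloor\frac m{s_k}\Big\rfloor\theta_k
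\]
is nondecreasing in $m$. Put $a=\lfloor(m^*+2)/4\rfloor\ge1$. Then $w(\Phi)<0$, and $m^*$ contributes to $\ini(\Phi)$. The other terms of $\ini(\Phi)$ have $4a-2\le m\le4a+1$, except possibly for $u_1$ when $a=1$. The value $m=4a-1$ does not occur, since $x_0x_1^3$ has degree $>1$.

If $m^*=4a+1$, then exactly one term of $\ini(f)$ involves $x_0$, so $\ini(f)$ has no singular zero in the torus. Otherwise $a\ge2$, and $\ini(f)$ has at most two terms. In both cases Lemma~\ref{lem:smooth} contradicts $\eps=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:lc} and~\ref{thm:boundary}]
By Proposition~\ref{prop:basic} it suffices to treat $Y_t$, for which we use the criterion of Section~\ref{sec:sing}. If $Y_t$ is not log canonical, then Theorem~\ref{thm:affine} gives $f_t\in U\cdot f_0$. So $t=0$ by Lemma~\ref{lem:normal}.

If $Y_t$ is not canonical, then Theorem~\ref{thm:affine} gives $f_t\in U\cdot V'$. So $t\in\iota(W')$ by \eqref{eq:image}. Conversely, let $f\in V'$. The monomial valuation with weights $(1/s_0,\dots,1/s_{n-1},1/s_n+\kappa)$ is centered at the origin and has $A(v)=v(f)=1$. So $(f=0)$ is not canonical.
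\end{proof}

\section{Moduli interpretation}\label{sec:moduli}

We use the stack of KSBA-stable pairs as defined in \cite[\S7.2]{Ale}, following \cite{Kol}. In a family, the sheaves $\cO(j\cD)$ are required to be flat and to commute with base change. By Theorem~\ref{thm:lc}, $\cE_s$ maps to this stack. The next proof follows Alexeev's for $q=1$; for $q>1$ it adds the covering argument of Schlessinger \cite{Schl}.

\begin{proof}[Proof of Theorem~\ref{thm:ksba}(1)]
Here $T=\bG_m$, with weights $a_k=d/s_k$ and $q$, and $G=\mu_q$. Since $q\equiv-a_k\pmod{s_k}$, the number $q$ is prime to $d$. So $G$ acts freely outside the $z$-axis.

Let $\Lambda$ be an Artin local $\bC$-algebra. We show that $\cE_s(\Lambda)$ is equivalent to the groupoid of stable families over $\Lambda$ whose closed fiber is some $(X_t,D_t)$. This makes the map to the KSBA stack an open immersion. Its image is also closed, as $\cE_s$ is proper.

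Take such a family. Since $H^1(X_t,\cO(jD_t))=0$ for all $j$, the ring $\bigoplus_{j\ge0}H^0(\cO(j\cD))$ is a flat graded deformation of $\bC[C_t]^G$. It has a distinguished element $z$, the equation of $\cD$. Isomorphisms of families are the same as graded isomorphisms of these rings preserving $z$.

Suppose $q>1$, so $n\ge3$. Let $Z$ be the $z$-axis, which has codimension $\ge3$ in $C_t$. The \'etale $G$-cover $C_t\setminus Z$ of its quotient extends uniquely over $\Lambda$, together with the $T$-action. Since $C_t$ is Cohen-Macaulay, $H^1(C_t\setminus Z,\cO)=0$. So the ring of functions on the extended cover is a flat graded deformation of $\bC[C_t]$, whose $G$-invariants are the given ring. Moreover, $C_t$ is a contractible hypersurface. By purity \cite[X.3.4]{SGA2}, it has no nontrivial connected finite \'etale cover even after a closed set of codimension $\ge3$ is removed. Hence isomorphisms lift to the covers, uniquely up to $G$. The lifts are graded because $T$ is connected.

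For any $q$, we have thus obtained a ring $\Lambda[x,z]/(F)$ with $F$ homogeneous of degree $d$, determined by the family up to $G$. By coprimality, the only monomials of degree $d$ not involving $z$ are the $x_k^{s_k}$. After rescaling the $x_k$ and applying Lemma~\ref{lem:normal}, $F$ has the form \eqref{eq:F}.

Finally, $x_k$ is the only monomial of degree $a_k$ not involving $z$. So a graded automorphism of $\Lambda[x,z]$ fixing $z$ is the product of a diagonal one and an element of $U$. Suppose that it carries one normal form to a multiple of another. Then its diagonal part is $x_k\mapsto\nu^{a_k}x_k$ for a unique $\nu\in\Lambda^*$, which multiplies $t_m$ by $\nu^{-qm}$. Its unipotent part is trivial by Lemma~\ref{lem:normal}. Modulo $G=\mu_q$, these are exactly the isomorphisms in $\cE_s(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ksba}(2)]
Under the hypothesis, \eqref{eq:egypt} says that the $s_k$ are pairwise coprime. In that case $q=1$ and $G=1$, the family is $\pi$, and part (1) applies. Now let $g=\gcd(s_i,s_j)>1$ for some $i\ne j$.

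Suppose that $s_i$ divides $s_j$. Let $f=f_0+x^I$, where
\[
x^I=x_j^{1+s_j/s_i}\prod_{k\ne i,j}x_k,\qquad \deg I=1-\kappa .
\]
Take the monomial valuation with weights $1/s_k$ for $k\ne j$ and $1/s_j+\kappa/I_j$ for $x_j$. It has $v(f)=1>A(v)$, so $(f=0)$ is not log canonical. Completing powers puts $f$ in the form required in the statement. The result is not $f_0$, because $f$ has a critical point besides the origin: put $x_i=0$ and solve $s_kx_k^{s_k}=-I_kx^I$ for $k\ne i$ in the torus, which is possible as $\deg I\ne1$. So some member of the family is not stable.

Suppose that neither of $s_i,s_j$ divides the other. Then $h=x_i^{s_i/g}x_j^{s_j-s_j/g}$ has degree $1$ and is not in the Jacobian ideal of $f_0$. For small $\tau$, the polynomials $f_0+\tau h+1$ define stable pairs deforming the member $f_0+1$. Such a pair determines the graded ring
\[
\bigoplus_r H^0(\cO(rD))\big/(z)=\bC[x]/(f_0+\tau h).
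\]
If all these pairs were members of the family, then all $f_0+\tau h$ would lie in the orbit of $f_0$ under graded automorphisms. Then $h$ would be tangent to this orbit, and so would lie in the Jacobian ideal. Hence the family is not open in the moduli stack.
\end{proof}

\section{Hodge theory}\label{sec:hodge}

\subsection{The Baily-Borel compactification}
For canonical $X_t$, let $\|\Omega_t\|^2=\int_{X_t}|\Omega_t|^2$ be the Hodge norm.

\begin{lemma}\label{lem:norm}
Let $t(\tau)$ be a germ of an algebraic curve in $W\setminus0$, with $X_{t(\tau)}$ canonical for $\tau\ne0$. Then $\|\Omega_{t(\tau)}\|^2\asymp\big|\log|\tau|\big|^b$ for some $b\ge0$.
\end{lemma}
\begin{proof}
By \cite{Schm}, $\|\Omega_{t(\tau)}\|^2\asymp|\tau|^{2a}\big|\log|\tau|\big|^b$, where $a\in\bQ$ is the order of $\Omega$ as a section of the Schmid extension. Fatou's lemma bounds the norm from below, so $a\le0$. By Theorem~\ref{thm:lc} and inversion of adjunction, the total space with boundary $cX_{t(0)}$ is klt for $0\le c<1$. This means that $|\tau|^{-2c}\|\Omega_{t(\tau)}\|^2$ is integrable. So $a\ge0$.
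\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bb}]
Take a dense open substack of $\cE_s$ over which the fibers are canonical and have a simultaneous resolution. Choose a log smooth compactification of it that maps to $\cE_s$. By definition, a section has moderate growth if it extends to the Schmid extension on this compactification, and the Baily-Borel compactification is the Proj of the ring of such sections \cite[\S1]{BFMT}. By Lemma~\ref{lem:norm}, the Schmid extension is the pullback of $\cO(1)$. So the ring is $\bigoplus_{k\ge0}H^0(\cE_s,\cO(k))=\bC[t_m]$.
\end{proof}

\subsection{The period map}
From now on $n\ge3$ and \eqref{eq:egypt} holds. So $G=1$, $\bP=\bP(a_0,\dots,a_n,1)$ with $a_k=d/s_k$, and $V$ allows all monomials of degree $<1$. Let $\Delta\subset W$ be the locus where $Y_t$ is singular, and let $W^\circ=W\setminus\Delta$. Since $D_t\simeq\bP^{n-1}$, the space $H_t\otimes\bQ$ is the primitive cohomology of the orbifold $X_t$. So the lattices $H_t$ form a polarized variation of Hodge structure on $W^\circ$. Let $\Pi(t)=[\Omega_t]\in H\otimes\bC$ be the multivalued period map. We use three standard facts.

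\smallskip
(H1) At the Fermat point $t_F$, where $f=f_0+1$, there is an isomorphism $H\simeq\bigotimes_kA_{s_k-1}$ of modules over $\mu_d=\prod\mu_{s_k}$ \cite{Pha}. Here the root lattice $A_{s_k-1}$ is the augmentation ideal of $\bZ[\mu_{s_k}]$. In particular, the eigenspaces of $\mu_d$ are lines.

\smallskip
(H2) The map $\Pi$ is an immersion, with tangent space $F^{n-1}$. Indeed, $F^{n-1}/F^n$ is the degree $d$ part of the Jacobian ring of $F_t$, and the derivative of $\Omega_t$ is the class of minus the derivative of $F_t$ \cite{Ste}. By Lemma~\ref{lem:normal}, this part of the Jacobian ring is $T_tW$ modulo the tangent to the $\bG_m$-orbit. That tangent maps onto $F^n$ by \eqref{eq:weight}.

\smallskip
(H3) The hypersurface $\Delta$ is irreducible, and its general member has a single node. Indeed, $V$ allows $1,x_0,\dots,x_n$, so the variety of pairs (polynomial, singular zero) is irreducible, and $f_0+\sum c_kx_k$ is Morse with distinct critical values for general $c_k$. By Picard-Lefschetz theory the vanishing cycles are conjugate up to sign and span $H$. So the monodromy representation on $H\otimes\bC$ is irreducible, and the values of $\Pi$ on any open set span $H\otimes\bC$.

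\subsection{Proof of Theorem~\ref{thm:torelli}}
Let $R\subset W^\circ\times W^\circ$ be the set of pairs $(t,t')$ for which there is a Hodge isometry $\gamma\colon H_t\to H_{t'}$ with $\gamma\Omega_t=\Omega_{t'}$. The triples $(t,t',\gamma)$ with $\gamma$ a Hodge isometry form a variety finite over $W^\circ\times W^\circ$, by Cattani-Deligne-Kaplan \cite{CDK}. The function $\gamma\Omega_t/\Omega_{t'}$ is algebraic on it, by regularity of the Gauss-Manin connection. So $R$ is an algebraic equivalence relation. It is invariant under the diagonal action of $\bG_m$, and its classes are finite by (H2).

Let $Z$ be a component of $R$ dominating the first factor, and hence also the second. We will show that $Z$ is the graph of an element of $\bG_m$. This suffices: by \eqref{eq:weight}, if $H_t\simeq H_{t'}$ then $(t,\lambda\cdot t')\in R$ for some $\lambda$, and we obtain $E^\circ$ by removing the closures of the images of the non-dominant components.

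Let $p_1\colon\widetilde Z\to W$ be the normalization of the first factor in $\bC(Z)$, and let $p_2$ be the second projection. By (H3), the isometry $\gamma$ is unique on a dense open subset of $Z$. So it defines an isomorphism $p_1^*H\simeq p_2^*H$ of variations, wherever both are defined, with $\gamma\,\Pi\circ p_1=\Pi\circ p_2$.

\smallskip\emph{Step 1. The map $p_2\colon\widetilde Z\to W$ is a finite morphism.}
Take a general curve germ $(t(\tau),t'(\tau))$ through a general point of a prime divisor of $\widetilde Z$. Then $t(0)\ne0$, as $\dim W\ge2$. After a ramified base change, $t'(\tau)=\tau^a\cdot t''(\tau)$ with $t''(0)\in W\setminus0$. By \eqref{eq:weight},
\[
\|\Omega_{t(\tau)}\|=\|\Omega_{t'(\tau)}\|=|\tau|^{-a}\|\Omega_{t''(\tau)}\| .
\]
Lemma~\ref{lem:norm} gives $a=0$. So the functions $t'_m$ have no poles on $\widetilde Z$. By symmetry, $\widetilde Z$ is also the normalization of the second factor.

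\smallskip\emph{Step 2. For a prime divisor $B\subset\widetilde Z$, $p_1(B)=\Delta$ if and only if $p_2(B)=\Delta$.}
Suppose that $p_1(B)=\Delta\ne p_2(B)$. Then the monodromy of $p_1^*H$ around $B$ is trivial. For odd $n$ it is a nonzero power of a transvection, a contradiction.

For even $n$, the local monodromy around $\Delta$ is the reflection $r$ in a vanishing cycle $\delta$. So near a general point of $B$, the map $p_1$ factors through the double cover of $W$ branched along $\Delta$. The period map extends over $B$. Computed through the double cover, its image germ is invariant under $r$. Computed through $p_2$, it is a smooth germ with tangent space $F^{n-1}$, by (H2). The reflection acts nontrivially on this germ by (H3), and therefore on its tangent space. Thus $\delta\in F^{n-1}$. But $\delta$ is real and $F^{n-1}\cap\overline{F^{n-1}}=0$, a contradiction.

\smallskip\emph{Step 3. The maps $p_1$ and $p_2$ are isomorphisms.}
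We show that $p_1$ is unramified along every prime divisor $B$. If $p_1(B)\ne\Delta$, then $p_2(B)\ne\Delta$. By (H2), near a general point of $B$ the map $p_2$ is a holomorphic function of $p_1$. So the corresponding branch of $Z$ is a graph, and $p_1$ is unramified.

Now let $p_1(B)=p_2(B)=\Delta$. Let $\mathbb K\subset\bC(W)$ be the field of functions that are constant on general classes of $R$. It contains the symmetric functions of the values of any rational function on a class, so $\bC(W)$ is finite over $\mathbb K$. The field $\bC(Z)$ is a compositum of two copies of $\bC(W)$ over $\mathbb K$. On both copies, $\operatorname{ord}_B$ restricts to a multiple of $\operatorname{ord}_\Delta$. So the two copies have the same ramification index over $\mathbb K$. By Abhyankar's lemma, $B$ is unramified over each of them.

By purity of the branch locus, $p_1$ is \'etale. As $W$ is an affine space, $p_1$ is an isomorphism, and so is $p_2$ by symmetry. Thus $Z$ is the graph of an automorphism $\varphi$ of $W$ that commutes with $\bG_m$ and preserves $W^\circ$.

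\smallskip\emph{Step 4. The automorphism $\varphi$ lies in $\bG_m$.}
The fixed locus of $\mu_d\subset\bG_m$ is the $t_d$-axis. So after composing $\varphi$ with an element of $\bG_m$, we may assume that it fixes $t_F$. Near $t_F$ we then have $\Pi\circ\varphi=c\,\gamma\,\Pi$, where $c\in\bC^*$ and $\gamma$ is a Hodge isometry of $H=H_{t_F}$. Likewise $\Pi\circ\zeta=\zeta^{-1}\gamma_\zeta\,\Pi$ for $\zeta\in\mu_d$, where the $\gamma_\zeta$ run through the group acting in (H1).

Since $\varphi$ commutes with $\mu_d$, (H3) shows that $\gamma$ commutes with every $\gamma_\zeta$. It also preserves the Hodge metric, so it acts on each eigenline by a number of modulus one. Hence $\gamma$ preserves the standard positive definite form on $\bigotimes A_{s_k-1}$.

The shortest vectors of this lattice are the tensor products of roots. Indeed, for any definite lattice $N$, an element of $A_{s-1}\otimes N$ is an $s$-tuple of vectors of $N$ with sum zero. A shortest nonzero one has exactly two nonzero entries, which are opposite shortest vectors of $N$.

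Let $g_k$ generate $\mu_{s_k}$, and let $\rho=\bigotimes(1-g_k)$. Then $\gamma\rho=\pm g\bigotimes(1-g_k^{b_k})$ for some $g\in\mu_d$ and $0<b_k<s_k$. Project to the eigenline on which each $g_k$ acts by $\zeta_k=e^{2\pi i/s_k}$. This gives $\prod|1-\zeta_k^{b_k}|=\prod|1-\zeta_k|$, so all $b_k\equiv\pm1\pmod{s_k}$. As $\rho$ generates $H$ over $\bZ[\mu_d]$, we conclude that $\gamma=\pm\gamma_\zeta$ for some $\zeta$.

Therefore $\Pi\circ\varphi=c'\,\Pi\circ\zeta$ for a constant $c'$. Evaluating at $t_F$ gives $c'=1$, and (H2) gives $\varphi=\zeta$. \qed

\begin{remark}
Alexeev's period map is defined by the middle cohomology of a crepant resolution, modulo the monodromy group. That group preserves the sublattice $H_t$, so his period map is generically injective as well. The argument says nothing about the non-dominant components of $R$, and the global Torelli question remains open.
\end{remark}

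\end{document}
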